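\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{theoremn}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\MM}{\overline{\mathcal M}}
\newcommand{\M}{\overline{M}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\eps}{\varepsilon}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ext}{\operatorname{Ext}}
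\newcommand{\Exts}{\operatorname{{\mathcal E}xt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title{On the rigidity of coarse moduli spaces of curves over any field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fantechi and Massarenti proved that the coarse moduli space $\M_{g,n}$ of stable curves is rigid over any field when $g=0$, and in characteristic zero when $g+n>4$. We prove that $\M_{g,n}$ is rigid over any field unless $(g,n)$ is one of the pairs $(1,2)$, $(1,3)$, $(2,0)$, $(2,1)$, $(2,2)$. This list cannot be shortened: in characteristic zero the first order deformations of these five varieties form vector spaces of dimension $6$, $11$, $3$, $1$ and $1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\MM_{g,n}$ be the stack of stable $n$-pointed curves of genus $g$ over a field $K$, and let $\M_{g,n}$ be its coarse moduli space. The latter is a normal projective variety. Its first order deformations are classified by
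$$T^1(\M_{g,n}):=\Ext^1(\Omega_{\M_{g,n}},\cO_{\M_{g,n}}),$$
and it is called \emph{rigid} if this space is zero.

Confirming a prediction of Kapranov, P. Hacking \cite{Hac} proved that in characteristic zero the stack is rigid. He also proved that $\M_{g,n}$ has no locally trivial deformations for $(g,n)\neq(1,2),(2,0),(2,1),(3,0)$, and suggested that this restriction is unnecessary. B. Fantechi and A. Massarenti \cite[Theorem 2]{FM} showed that $\M_{0,n}$ is rigid over any field, and that in characteristic zero $\M_{g,n}$ is rigid for $g+n>4$ while $\M_{1,2}$ is not. Weighted and non-commutative variants are studied in \cite{FM2} and \cite{OS}.

These results say nothing about positive genus in positive characteristic, where Kodaira vanishing is not available and the quotient singularities of $\M_{g,n}$ can be wild, even in codimension two. In characteristic zero they leave out seven pairs $(g,n)$.

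In Section \ref{sres} we attach to a deformation a residue along each codimension two locus of points with non-trivial stabilizer. Section \ref{svan} provides the vanishing of cohomology that we need on the stack, and Section \ref{saut} describes the relevant loci of curves with automorphisms. In Sections \ref{srig} and \ref{sthree} we show that all the residues vanish, so that a deformation is trivial away from the divisor of elliptic tails, and that the trivialization has no pole along this divisor. Theorems \ref{rig} and \ref{rig3} give the following statement.

\begin{theoremn}\label{main1}
Let $K$ be any field and $2g-2+n>0$. If $(g,n)$ does not belong to
$$\mathcal E=\{(1,2),\ (1,3),\ (2,0),\ (2,1),\ (2,2)\},$$
then $\M_{g,n}$ is rigid over $K$. In particular, $\M_{g,n}$ is rigid for all $g\geq3$ and $n\geq0$, in every characteristic.
\end{theoremn}

In Section \ref{sexc} we show that each of the five exceptions is necessary. The first column of the following table is \cite[Theorem 4.8]{FM}.

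\begin{theoremn}\label{main2}
Over a field of characteristic zero we have
$$
\begin{array}{c|ccccc}
(g,n)&(1,2)&(1,3)&(2,0)&(2,1)&(2,2)\\ \hline
\dim T^1(\M_{g,n})&6&11&3&1&1
\end{array}
$$
and no non-zero class in these spaces is locally trivial. The five varieties are also non-rigid in every characteristic $p\geq7$. Consequently, $\M_{g,n}$ is rigid over every field if and only if $(g,n)\notin\mathcal E$.
\end{theoremn}

In particular Hacking's expectation \cite[Remark 2.4]{Hac} is correct. The only cases in which these theorems do not decide rigidity are the five pairs of $\mathcal E$ in characteristic $2$, $3$ and $5$.

The reduction to psi-classes in Section \ref{svan} is Hacking's, and we combine it with Raynaud's descending induction from \cite{DI}. Reading the deformations of a singularity on its smooth locus goes back to Schlessinger \cite{Sch}. The plan of examining the codimension two singularities one at a time is that of \cite{FM}. In genus three we use the pencils of curves on abelian surfaces studied by Barth \cite{Ba}, and the normal form for quartics in characteristic two of \cite{Wa}, \cite{NR}.

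Coarse spaces and $T^1$ commute with field extensions. We therefore assume that $K$ is algebraically closed and uncountable, of characteristic $p\geq0$.

\section{Residues and rigidity}\label{sres}

Let $\mathcal F$ be a vector bundle on a smooth algebraic stack $\cU$, and let $Z'\subset\cU$ be closed, reduced, of codimension at least two. There is an exact sequence
$$0\to H^1(\cU,\mathcal F)\to H^1(\cU\setminus Z',\mathcal F)\to H^0(\cU,\mathcal H^2_{Z'}(\mathcal F)),$$
and $\mathcal H^2_{Z'}(\mathcal F)$ has no sections supported in codimension three. Let $Z$ be a codimension two component of $Z'$. The \emph{residue} along $Z$ of a class in $H^1(\cU\setminus Z',\mathcal F)$ is the germ of its image at the generic point of $Z$. A class extends to $\cU$ if and only if all its residues vanish.

Consider the open part of $Z$ along which $Z'$ is smooth, with ideal $I$ and normal bundle $N$. There $\mathcal H^2_{Z'}(\mathcal F)$ is the union of the subsheaves killed by $I^{k+1}$, $k\geq0$, and the successive quotients are $\mathcal F|_Z\otimes N_k$, where
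$$N_k:=\det N\otimes(\Sym^kN^\vee)^\vee.$$
Hence a non-zero residue has a \emph{leading term}. It is a non-zero section of some $\mathcal F|_Z\otimes N_k$, regular on the whole of this open part.

Now let $\cX$ be a smooth separated Deligne-Mumford stack with trivial generic stabilizer, $\eps:\cX\to X$ its coarse space, and $\cV\subset\cX$ the locus with trivial stabilizers. Since $X$ is normal, $T^1(X)$ injects in $T^1(U)$ for any open $U$ whose complement has codimension at least two. A class $\xi\in T^1(X)$ restricts to a class in $H^1(\cV,T_\cX)$, whose residues are constrained as follows.

\begin{Lemma}\label{lead}
Let $Z$ be a codimension two component of $\cX\setminus\cV$. Assume that its generic stabilizer is generated by an element $\sigma$, whose order is either two or invertible in $K$, and that $\sigma-1$ has generic rank two on $T_\cX|_Z$. Let $M\subset T_\cX|_Z$ be the saturation of its image. If the residue of $\xi\in T^1(X)$ along $Z$ is non-zero, its leading term is a section of $M\otimes N_k$.
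\end{Lemma}
\begin{proof}
A function $f$ on an affine scheme \'etale over $X$ extends to the deformation. So the contraction of the residue with $df$ is zero. It is therefore enough to show that, at a general point of $Z$, the differentials of the $\sigma$-invariant functions span the space of invariant covectors, which is the annihilator of $M$. If the order of $\sigma$ is invertible this follows by averaging.

Otherwise $p=2$ and $\sigma^2=1$. Set $\delta=\sigma-1$ and choose local parameters $x_1,x_2$ such that the invariant functions $y_i=\delta x_i$ generate the ideal of $Z$. For any function $f$ write $\delta f=a_1y_1+a_2y_2$. From $\delta^2=0$ we get $\delta a_1=cy_2$ and $\delta a_2=cy_1$ with $c$ invariant. Then
$$f+a_1x_1+a_2x_2+c\,x_1\sigma(x_2)$$
is invariant. Thus the differentials of invariant functions, together with $dx_1$ and $dx_2$, span the cotangent space. The invariant covectors have codimension two, and the claim follows.
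\end{proof}

When the order of $\sigma$ is invertible we simply have $M\cong N$. We also need the structure of a reflection in any characteristic.

\begin{Lemma}\label{refl}
Let $\sigma$ be an involution of a power series ring $R$ over $K$, fixing pointwise a divisor $D$ and acting non-trivially on the tangent space. Choose $x$ such that $t=\sigma x-x$ is a local parameter. Then $t$ is an equation of $D$, the ring $R^\sigma$ is regular, $R=R^\sigma\oplus R^\sigma x$, and $\Omega_{R^\sigma}\otimes R$ is the kernel of the surjection $\Omega_R\to(t)/(t^2)$, $df\mapsto\sigma f-f$. If $p=2$, then $t\in R^\sigma$ and $R^\sigma/(t)$ is the kernel of the derivation $f\mapsto(\sigma f-f)/t$ of $R/(t)$.
\end{Lemma}
\begin{proof}
Every $\sigma f-f$ vanishes on $D$. So $t$ defines $D$ and $\sigma f-f=at$. Both $a$ and $f-ax$ are invariant. This gives the decomposition, and regularity follows by flatness. The minimal polynomial of $x$ gives $\Omega_{R/R^\sigma}=(R/t)\,dx$. The last assertion follows from the decomposition.
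\end{proof}

\section{A substitute for Kodaira vanishing}\label{svan}

Let $\cB\subset\MM_{g,n}$ be the boundary and $\nu:\cB^\nu\to\cB$ its normalization. The normal bundle $\mathcal N$ of $\cB^\nu$ is dual to the product of the psi-classes at the two branches of the node. Write $\Theta_{g,n}=T(-\log\cB)$, let $\EE$ be the Hodge bundle, and let $\pi:\MM_{g,n+1}\to\MM_{g,n}$ be the universal curve. Over $\mathbb Z$ we have exact sequences
\begin{equation}\label{seq}
0\to\Theta_{g,n}\to T\to\nu_*\mathcal N\to0,\qquad 0\to\psi_{n+1}^{-1}\to\Theta_{g,n+1}\to\pi^*\Theta_{g,n}\to0.
\end{equation}
The connecting map $\Theta_{g,n}\to R^1\pi_*\psi_{n+1}^{-1}$ is the Kodaira-Spencer isomorphism, see \cite[Lemma 3.1]{Hac} and \cite[Section 2]{FM}. Therefore
\begin{equation}\label{push}
\pi_*\Theta_{g,n+1}=0,\qquad R^1\pi_*\Theta_{g,n+1}\cong\Theta_{g,n}\otimes\EE^\vee.
\end{equation}
By Keel's theorem \cite[Theorem 0.4]{Ke} each $\psi_i$ is nef and big, has positive degree on every complete curve not contained in the boundary, and is semi-ample if $p>0$.

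In the next two lemmas $p>0$, $g\geq2$, and $\pi:\cC=\MM_{g,1}\to\MM_g$.

\begin{Lemma}\label{asym}
For any vector bundle $V$ on $\cC$ and $m\gg0$ we have $H^1(\cC,V\otimes\psi^{-m})=0$ and $H^2(\cC,\psi^{-m})=0$.
\end{Lemma}
\begin{proof}
By \cite[Theorem 2.1]{KV} there is a finite flat cover $Z\to\MM_g$ with $Z$ a smooth projective variety. It is constructed as a general complete intersection in the representable locus of a smooth stack over $\MM_g$, so by Bertini's theorem we may assume that $Z\times_{\MM_g}\cB^\nu$ is smooth too.

Let $\Gamma$ be the generic complete intersection curve in $Z$, defined over an extension of $K$. By Keel's theorem $\psi$ is ample on the Cohen-Macaulay surface $\cC_\Gamma$. For $m\gg0$ we have $\pi_*(V\otimes\psi^{-m})=0$, and the vector bundle $R^1\pi_*(V\otimes\psi^{-m})$ has no sections on $\Gamma$, by Serre vanishing and duality on $\cC_\Gamma$. As $\Gamma\to\MM_g$ is dominant, the first assertion follows.

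Applying it to $V=\cO_{\cC_Z}/\cO_\cC$ we see that $H^2(\cC,\psi^{-m})$ injects in $H^2(\cC_Z,\psi^{-m})$ for $m\gg0$. If $L$ is ample on $Z$, then $\psi\otimes L$ is ample on $\cC_Z$. By Fujita's vanishing theorem \cite{Fu} and duality, $H^2(\cC_Z,\psi^{-m}\otimes L^{-l})=0$ for $m\geq l\gg0$. So we may replace $Z$ with a general hypersurface of large degree and, repeating the argument, with a general complete intersection surface $S$.

The nodes of the fibers of $\cC_S\to S$ form the smooth curve $\Gamma'=S\times_{\MM_g}\cB^\nu$. It is regularly embedded in the normal Gorenstein threefold $\cC_S$. After ordering the branches, its conormal bundle $N^\vee$ is the sum of their psi-classes and $\psi|_{\Gamma'}$ is trivial. Each component of $\Gamma'$ is a general complete intersection curve. Thus its general point is a curve with one node, and every pointed component of the normalization of this curve varies in moduli. Keel's theorem, applied on the boundary, now shows that both summands of $N^\vee$ are ample, and that the only curves in $\cC_S$ of $\psi$-degree zero are the components of $\Gamma'$.

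So a multiple of $\psi$ defines a birational contraction $c$ of $\cC_S$ with exceptional locus $\Gamma'$. For $m\gg0$ the dual of $H^2(\cC_S,\psi^{-m})$ is $H^0(R^1c_*(\omega_{\cC_S}\otimes\psi^m))$. This is zero by the theorem on formal functions, because $H^1(\Gamma',\omega_{\cC_S}\otimes\psi^m\otimes\Sym^kN^\vee)$ is dual to $H^0(\Gamma',\psi^{-m}\otimes N_k)=0$ for all $k\geq0$.
\end{proof}

\begin{Lemma}\label{unpointed}
The groups $H^1(\cC,\psi^{-m})$ for $m\geq1$, $H^1(\cC,\psi^{-1}\otimes\EE^\vee)$ and $H^2(\cC,\psi^{-1})$ vanish.
\end{Lemma}
\begin{proof}
Set $E_m=R^1\pi_*\psi^{-m}$. Frobenius gives maps $F^*E_m\to E_{pm}$ and $F^*\EE^\vee\to\EE^\vee$. The first is injective, since on a smooth curve $C$ its kernel embeds in $H^0(C,\omega_C^{1-pm})=0$. The second is injective, since the general curve is ordinary. So a non-zero section of $E_m$ or of $E_m\otimes\EE^\vee$ yields one with $p^km$ in place of $m$, for all $k$. This contradicts Lemma \ref{asym}, and proves the first two statements.

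Since $\cC$ lifts to $\mathbb Z$, we have $\tau_{\leq1}F_*\Omega_\cC^\bullet\simeq\cO\oplus\Omega^1[-1]$ by \cite[Th\'eor\`eme 2.1]{DI}. The construction is \'etale local and applies to smooth Deligne-Mumford stacks, see also \cite{Sa}. Consider the assertion
$$(*_m)\qquad H^2(\cC,\psi^{-m})=H^1(\cC,\Omega^1\otimes\psi^{-m})=0.$$
On a smooth fiber of $\pi$ the bundle $\Omega^2_\cC$ is an extension of copies of $\cO$ and $\psi$, so $H^0(\Omega^2\otimes\psi^{-pm})=0$. Hence $(*_{pm})$ implies $\mathbb H^2(F_*\Omega^\bullet\otimes\psi^{-m})=0$. This group contains $\mathbb H^2(\tau_{\leq1}F_*\Omega^\bullet\otimes\psi^{-m})$, so $(*_m)$ follows. By Lemma \ref{asym} and descending induction $(*_1)$ holds.
\end{proof}

\begin{Proposition}\label{van}
In any characteristic, if $\dim\MM_{g,n}\geq2$, $k\geq1$ and $i\leq1$, then on $\MM_{g,n}$
$$H^1(\Theta_{g,n})=0,\qquad H^0(T\otimes\psi_1^{-k})=0,\qquad H^i(\psi_1^{-k})=0,\qquad H^i(\psi_1^{-1}\otimes\psi_2^{-1})=0,$$
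whenever the psi-classes involved are defined.
\end{Proposition}
\begin{proof}
By semi-continuity we may assume $p>0$. For $n\leq1$ the first statement follows from Lemma \ref{unpointed} and (\ref{push}). For $n\geq2$ we have $H^1(\Theta_{g,n})=H^0(\Theta_{g,n-1}\otimes\EE^\vee)$. This is zero by (\ref{push}) again, or by degree if $(g,n-1)=(1,1)$.

On any $\MM_{g,m}$ of positive dimension with $m\geq1$, the bundles
\begin{equation}\label{neg}
\psi_1^{-k},\qquad\psi_1^{-k}\otimes\EE^\vee,\qquad\psi_1^{-k}\otimes\Theta_{g,m}
\end{equation}
have no sections. Indeed they are extensions of negative line bundles on the fibers of the map forgetting the first point, or on $\MM_{1,1}$ itself. Also $\mathcal N\otimes\psi_1^{-k}$ is the dual of a big line bundle. So (\ref{seq}) gives the second statement.

The last two statements are clear for $i=0$, and for $n=1$ we use Lemma \ref{unpointed}. For $n\geq2$ let $\pi$ forget the second point and let $D$ be the first section. Then $\psi_1=\pi^*\psi_1(D)$, $\cO_D(-D)=\psi_1$, and $\psi_2|_D$ is trivial. Hence $R^1\pi_*\psi_1^{-k}$ is filtered by $\psi_1^{-k}\otimes\EE^\vee$ and by the $\psi_1^{-j}$ with $1\leq j<k$, while $R^1\pi_*(\psi_1^{-1}\otimes\psi_2^{-1})$ is an extension of $\psi_1^{-1}\otimes\Theta_{g,n-1}$ by $\psi_1^{-1}$. Both direct images $\pi_*$ are zero, and we conclude by (\ref{neg}).
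\end{proof}

From now on $\cX=\MM_{g,n}$, $X=\M_{g,n}$, and $\Delta_1\subset\cX$ is the divisor of unmarked elliptic tails. We call $(g,n)$ \emph{admissible} if $g\geq1$ and $(g,n)\notin\mathcal E\cup\{(1,1)\}$. Then $\dim\cX\geq4$, and $\dim\cX\geq6$ if $g\geq2$.

\begin{Proposition}\label{open}
If $(g,n)$ is admissible then $H^1(\cX\setminus\Delta_1,T_\cX)=0$.
\end{Proposition}
\begin{proof}
A separating boundary divisor has a factor of dimension at least two. So Proposition \ref{van} and the K\"unneth formula give $H^0(\mathcal N)=H^1(\mathcal N)=0$ on a Galois \'etale cover of each component of $\cB^\nu$, hence on $\cB^\nu$. By (\ref{seq}), $H^1(\cX,T)=0$. It remains to show that $H^1(T(*\Delta_1)/T)=0$.

Filter this sheaf by the number $r\geq1$ of branches of $\Delta_1$ along which there is a pole, and then by the total order of the pole. The graded pieces are vector bundles on $[\MM_{1,1}^r\times\MM_{g-r,n+r}/S_r]$. On the product they become sums of bundles
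$$T_\cX\otimes\mathcal N_1^{k_1}\otimes\dots\otimes\mathcal N_r^{k_r},\qquad k_j\geq1,$$
where $\mathcal N_j=\psi^{-1}\boxtimes\psi^{-1}$ corresponds to the $j$-th tail. Such a bundle is filtered by exterior tensor products in which at most one factor is a twisted tangent bundle, the others being duals of non-trivial monomials in psi-classes. We need $H^0=H^1=0$ for these products. If $r\geq2$, at least three factors of the stratum have positive dimension, so two of the bundles have no sections and the K\"unneth formula applies. If $r=1$, Proposition \ref{van} shows that either neither bundle has sections or the second has $H^0=H^1=0$.
\end{proof}

\section{Curves with automorphisms}\label{saut}

Let $H\subset\cX$, respectively $B\subset\cX$, be the closure of the locus of smooth curves with an involution which fixes the marked points and has rational, respectively elliptic, quotient. Following \cite{FM}, we write $A$ and $A'$ for $H$ in $\MM_{1,2}$ and in $\MM_{2,1}$. We denote by $Y_i$ the image of $A\times\MM_{g-1,n}$, with the $i$-th point on the first factor, and by $W$ the image of $A'\times\MM_{g-2,n+1}$. Recall that a general elliptic or hyperelliptic curve has exactly two automorphisms, in any characteristic \cite{Po}. For $p=0$ the following count is classical, compare \cite{Co} and \cite[Proposition 5.7]{FM}.

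\begin{Proposition}\label{class}
Let $g\geq1$, and assume $g+n\geq4$ or $(g,n)\in\{(2,1),(3,0)\}$. An irreducible locus of codimension at most two of curves with non-trivial automorphisms is contained in $\Delta_1$, in some $Y_i$, in $W$, in $H$ with $g+n\leq4$, or in $B$ with $g+n=3$.
\end{Proposition}
\begin{proof}
Let $C$ be a general curve of the locus. It has at most two nodes.

Suppose that $C$ is smooth. Take an automorphism of prime order $\ell$ with quotient of genus $h$, and define $r$ by $2g-2=\ell(2h-2)+(\ell-1)r$. Such curves depend on at most $3h-3+r$ parameters. Indeed, if $\ell\neq p$ there are $r$ branch points. If $\ell=p$ then $r=\sum(m_j+1)$, where the $m_j$ are the pole orders of the local Artin-Schreier equations, and the cover is determined up to finitely many choices by the branch points and the polar parts. For $\ell$ odd $3h-3+r\leq g-1$, so the codimension is at least $2g-2+n$. For $\ell=2$ it is at least $g+n+h-2$. This settles the smooth case. It also shows that $A$ and $A'$ are the only divisors of smooth curves with automorphisms when $n\geq1$ and $(g,n)\neq(1,1)$.

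Suppose that $C$ has one node. If it separates, an exchange of the components occurs only in codimension greater than two, and the last remark leaves $\Delta_1$, $Y_i$ and $W$. If it does not separate, the $n$-pointed normalization has an automorphism fixing or exchanging the two branches. In codimension two it must exchange them, and the normalization must be general. So $(g-1,n)$ is $(1,1)$ or $(2,0)$, and $C\in H$.

Suppose that $C$ has two nodes and no elliptic tail. Its normalized components are general pointed curves. Two of them could be exchanged only if they were rational with three special points, which would require six branches of nodes. So the automorphism moves special points on some component, which must be of type $(0,3)$, $(0,4)$ or $(1,2)$. Type $(0,4)$, or an exchange of the two branches of one node, gives an elliptic tail or $(g,n)=(2,0)$. Otherwise two components of type $(0,3)$ or $(1,2)$ meet at two nodes, which are exchanged. Then $g+n=3$ and $C\in H$.
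\end{proof}

Let $F=\MM_{h,m+1}$, with last marked point $q$ and corresponding class $\psi$. We denote by $F^\circ$ the open substack of curves without automorphisms for which $q$ is a smooth unmarked point of the universal curve over $\MM_{h,m}$. On $F^\circ$ the vertical tangent bundle is $\psi^{-1}$.

\begin{Lemma}\label{psi}
Let $j\geq1$. If $\dim F\geq2$ and $F\neq\MM_{1,2}$, then $H^0(F^\circ,\psi^{-j})=0$. Moreover $H^0(\MM_{1,2}\setminus\Delta_1,\psi^{-j})=0$.
\end{Lemma}
\begin{proof}
Let $d=\dim F$. Unless $F=\MM_{2,1}$, by Proposition \ref{class} the only divisors that we remove are $\Delta_1$ and the sections of the universal curve. They have intersection zero with $\psi^{d-1}$. So a non-zero section would give $-j\psi^d\geq0$, which is absurd.

For $F=\MM_{2,1}$ a section extends to the complement of $\Delta_1\cup A'$. Consider the affine space of equations $y^2+a(x)y=b(x)$, with $a$ a monic cubic and $\deg b\leq2$, marked at the point at infinity where $y/x^3=0$. It dominates $F$. Its discriminant is irreducible, so outside codimension two the curves are irreducible and nodal, and they do not lie in $A'$. If $x,y$ have weights $1,3$, all the coefficients have positive weight. Our section becomes a polynomial of weight $-j$ in them, so it is zero.
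\end{proof}

Similarly, let $P_h$ be the affine space of equations $y^2+a(x)y=b(x)$ with $\deg a\leq h$ and $b$ monic of degree $2h+1$, where $x,y$ have weights $2,2h+1$. The curves with at most one node and no other singularity form an open set $P_h^\circ$, whose complement has codimension two. The cotangent line $\psi$ at infinity has a generator of weight $-1$. As above,
\begin{equation}\label{weights}
H^0([P_h^\circ/\Gm],\psi^{-j})=0\quad\text{for }j\geq1.
\end{equation}

\begin{Lemma}\label{hyp}
Let $(g,n)$ be $(2,1)$, $(3,1)$ or $(4,0)$, and let $\sigma$ be the hyperelliptic involution. Then $H$ is smooth along the image of $P_g^\circ$. On $[P_g^\circ/\Gm]$ the map $\sigma-1$ embeds the normal bundle of $H$ as a subbundle of $T_\cX$, and this normal bundle is a sum of negative powers of $\psi$.
\end{Lemma}
\begin{proof}
Set $\eta=dx/(2y+a)$ and $c=g+n-2$, the codimension of $H$. The bundle $\Omega_\cX(\log\cB)$ of quadratic differentials has as a basis the invariant elements $x^i\eta^2$, $0\leq i\leq2g-2$, and the elements $x^jy\eta^2$, $0\leq j<c$. We have
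$$(1-\sigma)(x^jy\eta^2)=x^j\,dx\,\eta.$$
These $c$ sections are everywhere independent, of weights $-(2g-3-2j)<0$. At a nodal curve the fiber of $\Omega_\cX(\log\cB)$ is spanned by the image of $\Omega_\cX$ and by $\eta^2$. So $\sigma-1$ has rank at least $c$ on every fiber of $\Omega_\cX$. Each branch of $H$ is fixed by $\sigma$, the only automorphism acting as $-1$ on the Jacobian. Hence $H$ is smooth, the rank is $c$, and the $x^jdx\,\eta$ give a basis of the conormal bundle.
\end{proof}

At a general point of $A$ the rank of $\sigma-1$ is one, because a function with simple poles at two fixed points is not invariant. If $p=2$, the general curve of $\MM_{1,1}$, $A$ or $A'$ is ordinary. So at each fixed point it has a formal coordinate $w$ with $\sigma w=w/(1+w)$, and the following lemma applies.

\begin{Lemma}\label{tail}
Let $p=2$ and $C=C_1\cup_qC_2$. Let $\sigma$ be an involution which is trivial on $C_2$ and acts as $w\mapsto w/(1+w)$ on a formal coordinate of $C_1$ at $q$. The image of $\sigma-1$ on $T_C\cX$ is spanned by its image on the deformations of the pointed curve $C_1$, and by the deformation which moves $q$ along $C_2$.
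\end{Lemma}
\begin{proof}
Let $z$ be a coordinate on $C_2$ at $q$. A vector normal to the boundary divisor is obtained by gluing $zw=\epsilon$, with $\epsilon^2=0$, to the trivial deformations of the $C_i\setminus q$. The involution changes this equation into $(z+\epsilon)w=\epsilon$.
\end{proof}

\section{Rigidity of $\M_{g,n}$ in arbitrary characteristic}\label{srig}

\subsection{Poles along the divisor of elliptic tails}
Let $D\subset X$ be the image of $\Delta_1$.

\begin{Proposition}\label{pole}
If $(g,n)$ is admissible, the restriction $T^1(X)\to T^1(X\setminus D)$ is injective.
\end{Proposition}
\begin{proof}
A trivialization over $X\setminus D$ of a first order deformation gives a derivation $\theta:\cO_X\to\eps_*(\cO_\cX(*\Delta_1)/\cO_\cX)$: lift $f$ to the deformation, write the lift as $f+\epsilon f'$ off $D$, and take the polar part of $f'$. If $\theta=0$ the trivialization extends. Otherwise let $k\geq1$ be the largest order of pole. On the smooth locus of $\Delta_1$ we obtain a non-zero map
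$$\bar\theta:\eps^*\Omega_X|_{\Delta_1}\to\mathcal N^k.$$

Let $F=\MM_{g-1,n+1}$ and let $\varphi:\MM_{1,1}\times F\to S=\MM_{1,1}\times\MM_{g-1,n}$ forget the attaching point. Fix a general elliptic curve $E$, with involution $\sigma$. Along $\{E\}\times F^\circ$ the stabilizer is $\langle\sigma\rangle$, and we claim that $\eps^*\Omega_X|_{\Delta_1}$ has an increasing filtration with quotients
$$\mathcal N^{-2},\ \varphi^*\Omega_S,\ \psi\quad\text{if }p\neq2,\qquad\qquad\mathcal N^{-1},\ \varphi^*\Omega_S,\ \psi^2\quad\text{if }p=2.$$
If $p\neq2$, this is because $X$ is smooth there, $\eps^*D=2\Delta_1$, and $\Delta_1\to D$ is \'etale. If $p=2$, Lemmas \ref{refl} and \ref{tail} show that $X$ is smooth, $\eps^*D=\Delta_1$, and $\Delta_1\to D$ is locally the relative Frobenius over $S$.

On $\{E\}\times F$ we have $\mathcal N=\psi^{-1}$. By Lemma \ref{psi} the first and the last quotient have no non-zero map to $\mathcal N^k$. So $\bar\theta$ induces a non-zero map $\varphi^*\Omega_S\to\mathcal N^k$. On a general fiber $C$ of $\varphi$ the source is trivial and the target has negative degree. To reach a contradiction it suffices to show that the map is regular at the points of $C\setminus F^\circ$. These are the marked points or, for $(g,n)=(3,0)$, the Weierstrass points. Since $\bar\theta$ itself is regular there, it is enough to prove the following: at such a point, every local function on $S$ extends from $\Delta_1$ to a formal function on $\cX$ which is invariant under the stabilizer.

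For $p\neq2$ we average. For $p=2$ we use the following remark. If $\delta=\tau-1$ for an involution $\tau$, and $\delta f=a\,\delta t$ with $\delta t\neq0$, then $a$ and $f+at$ are $\tau$-invariant.

At a marked point the stabilizer is $\langle\sigma\rangle$. Let $t$ be an equation of $\Delta_1$ and $f$ any extension of the given function. By Lemma \ref{tail}, $\delta f$ and $\delta t$ lie in $(t^2)$. The point lies on the boundary divisor $\MM_{1,2}\times\MM_{g-1,n}$, which contains a copy of $E$ transversal to $\Delta_1$ on which $\sigma$ acts as $-1$. Since $E$ is ordinary, $\delta t$ vanishes on it to order exactly two. So $\delta t$ generates $(t^2)$, and the remark applies.

At a Weierstrass point the stabilizer is generated by $\sigma$ and by the hyperelliptic involution $\iota$. Let $R$ be the complete local ring, and let $x\in R$ restrict to a coordinate on $C$ with $\iota x=x/(1+x)$. By Lemmas \ref{refl} and \ref{tail} our function extends to some $f\in R^\sigma$, and $t=\sigma x-x$ and $x\sigma(x)$ are part of a system of parameters of the regular ring $R^\sigma$. Set $\delta=\iota-1$ and $\delta t=tu$. The isomorphism $\omega_C\to\mathcal N^{-1}|_C$, $dx\mapsto dt$, is induced by $\sigma-1$ and so commutes with $\iota$. Hence
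$$u|_C=d(\iota x)/dx-1=x^2/(1+x^2).$$
Thus $t,u$ are also part of a regular system of parameters of $R^\sigma$. Since $u$ vanishes on the image of the divisor $H$, it is an equation of this image. Now $\delta f$ vanishes on $\Delta_1$ and on $H$. So it is divisible by $tu=\delta t$, and the remark applies again.
\end{proof}

\subsection{Vanishing of the residues}

\begin{Theorem}\label{rig}
If $(g,n)\notin\mathcal E\cup\{(3,0)\}$, then $\M_{g,n}$ is rigid over any field.
\end{Theorem}
\begin{proof}
The case $g=0$ is \cite[Theorem 3.1]{FM}, and $\M_{1,1}=\PP^1$. So let $(g,n)$ be admissible and $\xi\in T^1(X)$. By Proposition \ref{class} the complement of $\cV$ in $\cX\setminus\Delta_1$ has codimension two. Its codimension two components are among the $Y_i$, $W$ and, for $(g,n)=(3,1),(4,0)$, the locus $H$. Each has generic stabilizer of order two, and satisfies the hypothesis of Lemma \ref{lead} by Lemmas \ref{hyp} and \ref{tail}. If the residues of $\xi$ vanish, then $\xi|_\cV=0$ by Proposition \ref{open}. Hence $\xi|_{X\setminus D}=0$, and $\xi=0$ by Proposition \ref{pole}. So we have to show that no leading term exists.

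\emph{The locus $H$.} The curves of $P_g^\circ$ are irreducible, so they lie on no other component. By Lemma \ref{hyp}, $M\otimes N_k$ pulls back to a sum of negative powers of $\psi$. We conclude by (\ref{weights}).

\emph{The locus $W$.} We restrict to $[P_2^\circ/\Gm]\times\{C_2\}$ with $C_2$ general, which meets no other component. Here $N$ is an extension of $\psi^{-1}$ by $\psi^{-1}$. We have $M\cong N$ if $p\neq2$, and $M\cong\psi^{-1}\oplus\cO$ if $p=2$ by Lemma \ref{tail}. Again (\ref{weights}) applies.

\emph{The loci $Y_i$.} Let $F=\MM_{g-1,n}$ and let $a\in A$ be general. On $\{a\}\times F$ the bundle $N$ is an extension of $\psi^{-1}$ by $\cO$. On $\{a\}\times F^\circ$ the stabilizer has order two and $\sigma-1$ has rank two, so no other component is met. There $M$ too is filtered by $\cO$ and $\psi^{-1}$, in every characteristic. Unless $(g,n)=(1,4)$ we conclude by Lemma \ref{psi}. If $(g,n)=(1,4)$, the whole of $\{a\}\times F=\PP^1$ avoids the other components, and $N_k$ is filtered by negative line bundles on it. This is enough if $p\neq2$.

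It remains to treat $(g,n)=(1,4)$ and $p=2$. Now $M=T_A\oplus T_{\PP^1}$, and the component of the leading term along $T_A$ vanishes for degree reasons. At a general point choose parameters $x_1,x_2$ restricting to an affine coordinate $x$ on $\PP^1$ and to a coordinate on $A$. Set $y_i=\sigma x_i+x_i$, $n_i=x_i\sigma(x_i)$ and $w=x_1y_2+x_2y_1$. The ring of invariants is the hypersurface
$$K[[y_1,y_2,n_1,n_2,w]]/(\Phi),\qquad\Phi=w^2+y_1y_2w+y_2^2n_1+y_1^2n_2.$$
The deformation $\Phi=\epsilon\phi$ is trivialized by moving $n_1$ where $y_2\neq0$, and by moving $n_2$ where $y_1\neq0$. Its residue is therefore
$$\phi\left(\frac{\partial_{x_1}}{y_1y_2^2}+\frac{\partial_{x_2}}{y_1^2y_2}\right).$$
Modulo $(y_1,y_2)^2$ write $\phi=\phi_0+\phi_1y_1+\phi_2y_2+\phi_3w$ with $\phi_j\in K[[n_1,n_2]]$. On $Y_i$ the $\phi_j$ restrict to series in $x_1^2,x_2^2$. The vanishing of the $\partial_{x_2}$ component of the leading term gives first $\phi_0=0$, and then $\phi_1+\phi_3x_2=0$, that is $\phi_1=\phi_3=0$. So the leading term is $\phi_2\,\partial_x\otimes(\partial_{y_1}\wedge\partial_{y_2})$.

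Apply $\det(\sigma-1):\det N\to\det M$. By Lemma \ref{tail} this map vanishes at the three boundary points of $\PP^1=\M_{0,4}$, where moving $q$ is a trivial deformation. On $\{a\}\times\PP^1$ we obtain a section $\phi_2\,\partial_x^{\otimes2}$ of $T_{\PP^1}^{\otimes2}=\cO(4)$ with three distinct zeros. All its zeros have even order, since $\partial_x\phi_2=0$. Hence $\phi_2=0$.
\end{proof}

\section{Rigidity of $\M_3$}\label{sthree}

In this section $\cX=\MM_3$. Now $H$ is a divisor and the bielliptic locus has codimension two. We write $\iota$ for the hyperelliptic involution.

\subsection{The hyperelliptic divisor}
Let $\Xi$ be the image of $\MM_{1,2}\times\MM_{1,2}$, and $\cU=\cX\setminus(\Delta_1\cup\Xi)$. The curves in $\cU$ are $3$-connected. By \cite[Theorem 3.6]{CFHR} the canonical map of such a curve is an embedding or a double cover of a smooth conic. Thus $H\cap\cU=[P^\circ/G]$. Here $P$ is the affine space of equations $y^2+a(x)y=b(x)$ with $\deg a\leq4$ and $\deg b\leq8$, the open set $P^\circ$ parametrizes nodal curves, and $G$ is generated by $GL(2)$, the scalings of $y$, and the translations $y\mapsto y+q(x)$.

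Such a curve has at most four nodes, so some $(y+q(x))\eta^2$ vanishes at all of them. As in Lemma \ref{hyp}, it follows that $\iota$ acts non-trivially on the cotangent space and that $N_H^\vee$ is generated by $dx\,\eta$. Let $\cT$ be the vector bundle on $\cU$ dual to the kernel of $\iota-1:\Omega_\cU\to N_H^\vee$. Then $\cT\subset T_\cU(H)$ and
\begin{equation}\label{modif}
0\to T_\cU\to\cT\to N_H^{2}\to0.
\end{equation}
Let $\cU'\subset\cU$ be the locus where the stabilizer is trivial or $\langle\iota\rangle$. By Lemma \ref{refl} its coarse space is smooth, with tangent bundle pulling back to $\cT$.

\begin{Lemma}\label{vanT}
We have $H^1(\cU,\cT)=0$.
\end{Lemma}
\begin{proof}
Outside $\Delta_1$ the locus $\Xi$ is smooth, and it is covered by $(\MM_{1,2}\setminus\Delta_1)^2$ with normal bundle $(\psi^{-1}\boxtimes\psi^{-1})^{\oplus2}$. So $T_\cX\otimes N_k$ is filtered by bundles which are sums of negative powers of $\psi$ along one of the two factors. By Lemma \ref{psi} there are no residues along $\Xi$, and Proposition \ref{open} gives $H^1(\cU,T_\cU)=0$.

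By (\ref{modif}) it remains to prove $H^1([P^\circ/G],N_H^2)=0$. The bundle $N_H^2$ comes from a character of $G$, and its sections have degree $-2$ for the scaling of $y$. Functions on $P$ and on the group of translations have non-negative degree. So the cohomology of the normal subgroup of scalings and translations vanishes, and $H^*([P/G],N_H^2)=0$.

The complement of $P^\circ$ is the closure of $G\cdot P_2$, where $P_2\subset P$ consists of curves with an ordinary cusp at infinity. The space $P$ is versal for this cusp. In a versal deformation of a cusp the cuspidal locus is smooth of codimension two: in the Weierstrass family it is $a_1=a_3=0$ if $p=2$, $b_2=b_4=0$ if $p=3$, and $c_4=c_6=0$ otherwise. So the corresponding branch of $P\setminus P^\circ$ has a $\Gm$-equivariant normal bundle $N$ on the whole of $P_2$, and $N$ is determined by its fiber at the fixed point $y^2=x^5$. All the coordinate directions of non-negative weight are tangent to the branch. Hence $N$ is a sum of negative powers of $\psi$. Moreover $N_H=\psi^{-1}$ on $P_2$. By (\ref{weights}) there are no residues, and the lemma follows.
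\end{proof}

\begin{Lemma}\label{onlyB}
Every component of $\cU\setminus\cU'$ has codimension at least three, except for the closure of the locus of smooth quartics with an involution. This closure is irreducible, and in the rest of the section we call it $B$.
\end{Lemma}
\begin{proof}
All the involutions of $\PP^2$ are conjugate and the invariant quartics form a vector space, whence the irreducibility. By Proposition \ref{class} we need only show that no divisor of $H\cap\cU$ has extra automorphisms. The general singular curve has none, because its normalization is a general curve of genus two. If $p\neq2$, sets of eight points of $\PP^1$ with a symmetry have at most three moduli. If $p=2$, outside codimension two a smooth curve is $y^2+y=f(x)$ with pole orders $(1,1,1,1)$ or $(3,1,1)$. An involution of $\PP^1$ has only one fixed point. So in the first case a symmetry acts on the poles as a double transposition or a three-cycle, which imposes two conditions on the polar parts. The second case has codimension one, and a symmetry exchanges the simple poles, which imposes one more condition.
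\end{proof}

Let $\xi\in T^1(X)$. It defines a class in $H^1(\cU',\cT)$, and we study its residue along $B$.

\subsection{The bielliptic locus in characteristic different from two}

\begin{Lemma}\label{barth}
If $p\neq2$, the residue of $\xi$ along $B$ vanishes.
\end{Lemma}
\begin{proof}
Let $S$ be a very general abelian surface with a symmetric ample line bundle $L$ such that $L^2=4$. Then $\operatorname{End}(S)=\mathbb Z$, and the members of the pencil $|L|$ are integral of arithmetic genus three. The normalization $C'$ of a singular member has genus two, and $L$ pulls back to twice the theta divisor of its Jacobian, since $L\cdot C'=4$. So $J(C')\to S$ has degree two and is \'etale. Hence there are finitely many singular members, and each has a single node.

The translations preserving $L$ act on $|L|$ as a Klein four-group, which is its own centralizer in $PGL(2)$. They commute with $-1$. So some involution $\sigma:x\mapsto x_0-x$ preserves every member. By adjunction, the Hodge bundle of the pencil fits in
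$$0\to\cO\to\cO(1)^{\oplus2}\to\EE\to H^1(S,\omega_S)\otimes\cO\to0.$$
Thus the eigenbundles of $\sigma$ are $\EE^+=\cO(2)$ and $\EE^-=\cO^{\oplus2}$. In particular the members are bielliptic and vary in moduli. Each of them determines $S$ up to isogeny, so by a dimension count these pencils sweep out a dense subset of $B$.

Any branch of $B$ through a member $C$ is the fixed locus of an involution with eigenvalues $1,-1,-1$ on $H^0(\omega_C)$. This involution acts as $\pm1$ on the unique abelian surface in $\Pic^0(C)$, hence as $-1$, and trivially on the quotient. So it equals $\sigma$, and $B$ is smooth along the pencil. It also follows that $\sigma$ is central in the automorphism group of a general quartic $z^4+q_2z^2+q_4$. That group then preserves the general binary forms $q_2$ and $q_4$ up to scalars, so it is $\langle\sigma\rangle$.

By Lemma \ref{lead} a leading term is a section of $\cT^-\otimes N_k$, where $\cT^-$ is the anti-invariant part of $\cT|_B$. As $B$ lies neither in $H$ nor in the boundary, $\sigma$ acts trivially on the normal lines of these divisors. So along the pencil $\cT^-=N$ and $N^\vee=\Omega_\cX(\log\cB)^-$. Multiplication of differentials gives a generic isomorphism $\cO(2)^{\oplus2}=\EE^+\otimes\EE^-\to N^\vee$. Hence $N$ is a sum of negative line bundles, and $N\otimes N_k$ has no sections on the pencil.
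\end{proof}

\subsection{The bielliptic locus in characteristic two}
Here the test curves pass through a cuspidal curve with non-reduced automorphism group, and we write them down explicitly.

\begin{Lemma}\label{two}
If $p=2$, the residue of $\xi$ along $B$ vanishes.
\end{Lemma}
\begin{proof}
\emph{Step 1: coordinates.} Consider the space $\mathbb A^6$ of quartics $\Phi=xyz(x+y+z)+Q^2$, see \cite{Wa}, \cite{NR}. Their critical points are the seven points of $\PP^2(\mathbb F_2)$ and are non-degenerate, so all these curves are nodal. Quartics modulo squares can be viewed as $3\times3$ matrices, with rows indexed by $x^2,y^2,z^2$ and columns by $yz,xz,xy$, and $\Phi$ gives the identity matrix. Changes of coordinates and scalars move it in an open orbit, with reduced stabilizer $GL(3,\mathbb F_2)$. So $[\mathbb A^6/GL(3,\mathbb F_2)]$ is open in $\cU$. The values of $\Phi$ at the seven points identify $\mathbb A^6$ with the hyperplane of $\mathbb A^7$ on which the coordinates add up to $1$, and the group permutes them.

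Let $\sigma$ be $z\mapsto z+x+y$. Call $c,t,t'$ the values at its fixed points $001,110,111$, and $\alpha,\alpha',\beta,\beta'$ those at $100,101,010,011$. Then $B$ is the image of $\{\alpha=\alpha',\ \beta=\beta'\}$. On it we use the coordinates $\rho=1+c$, $m_1=\rho\alpha$, $m_2=\rho\beta$, $m_3=t/\rho$. With $u=z(z+x+y)$ the quartic is
\begin{equation}\label{fam}
\Phi=(1+\rho)u^2+xyu+\rho^{-1}(x+y)^2(m_1x^2+m_2y^2)+\rho\,m_3x^2y^2.
\end{equation}
The bundle $M$ is tangent to $B$, with frame $\partial_{m_1},\partial_{m_2}$, and $\sigma-1$ identifies $N$ with $M$. Suppose that the residue has a leading term in $M\otimes N_k$, and let $\kappa(\rho,m)$ be one of its coefficients in this frame. We fix a general $m$ and show that $\kappa$ is regular for all $\rho\in\PP^1$ and vanishes at $\rho=0$. This forces $\kappa=0$ and proves the lemma.

For $\rho\in K^*$ we have $t\neq t'$ and $\alpha\neq\beta$, and there is at most one coincidence among $c,t,t',\alpha,\beta$. An involution fixing the point therefore exchanges $\alpha,\alpha'$ or $\beta,\beta'$, so it is a transvection with the same center as $\sigma$. It equals $\sigma$, because the other two exchange $t$ and $t'$. Hence $B$ is smooth at the point and $\kappa$ is regular.

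\emph{Step 2: the point $\rho=\infty$.} Let $V$ be the affine space with coordinates $s=1/c$, $t/c$, $c\alpha$, $c\alpha'$, $c\beta$, $c\beta'$. On its double cover $\lambda^2+s\lambda=t/c$ we have
$$\Phi/c=Q_1^2+s\,xy\,Q_1+s^2R_1,\qquad Q_1=u+\lambda xy,$$
where $R_1$ is a square, with values $c\alpha,c\alpha',c\beta,c\beta'$ at the four points $Q_1=xy=0$. So the family extends over $s=0$ as $\{Q_1=sw,\ w^2+xyw=R_1\}$. Near our limit point the fibers over $s=0$ are smooth hyperelliptic curves. Their branch points and polar parts determine $\lambda$ and the four values up to finitely many choices. Hence $V\to X$ is a quasi-finite morphism near this point. By Zariski's main theorem $V$ is locally an open subset of the normalization of $X$ in $K(\mathbb A^6)$.

An element of $GL(3,\mathbb F_2)$ fixing the point permutes the functions $c,t,t'$, which have poles there. It preserves their limiting ratios, and those of $\alpha,\alpha',\beta,\beta'$. So it lies in $\langle\sigma\rangle$, and $X$ is \'etale locally $V/\sigma$. The fixed locus of $\sigma$ in $V$ is smooth, and $\partial_{m_1},\partial_{m_2}$ is still a frame of $M\cong N$. Taking the residue on $V$ we see that $\kappa$ is regular at $\rho=\infty$.

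\emph{Step 3: the limit curve at $\rho=0$.} Set $\rho=s^2$, $x=y+s\tilde x$ and $\gamma^2+s\gamma=m_1+m_2$. Then (\ref{fam}) becomes $Q_0^2+s\,\tilde xy\,Q_0+s^2R_0$, where
$$Q_0=z^2+yz+\gamma\tilde xy,\qquad R_0=m_1\tilde x^4+\tilde x^2(z^2+yz)+u^2+m_3x^2y^2.$$
So the family extends as $\{Q_0=sw,\ w^2+\tilde xyw=R_0\}$. Putting $y=1$ and $v=\gamma(w+\tilde xz)$, the fiber over $s=0$ is
$$C_m:\quad v^2+av=b,\qquad a=z^2+z,\quad b=\frac{m_1}{m_1+m_2}\,a^4+(m_1+m_2)(z^4+m_3).$$
It has an ordinary cusp over $z=\infty$, where the binary quartic $a$ has a double zero. Its normalization is a general curve of genus two.

The subgroup scheme of $PGL(2)$ fixing $0$, $1$ and the divisor $2\infty$ is $\mu_2$. It lifts to an action preserving the equation, because $b$ is a square. Over any base, an isomorphism between curves $C_m$ which fixes $0$ and $1$ is the composition of an element of $\mu_2$ with some $v\mapsto v+q(z)$. Hence $\Aut(C_m)=\mu_2\times\langle\iota\rangle$. Moreover, a first order variation of $m$ which is fppf locally trivial changes $b$ by a multiple of $a$. Such a variation is zero, because the values of $b$ at $0,1,\infty$ are birational coordinates on the space of the $m$'s.

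\emph{Step 4: a chart at $C_m$.} Let $\mathcal P$ be the smooth proper stack of pseudostable curves of genus three. There is a morphism $\cX\to\mathcal P$ which replaces elliptic tails with cusps and is an isomorphism off $\Delta_1$, see \cite[Section 1]{CTV}. By \cite[Theorem 1.1]{AHR} the point $C_m$ has an \'etale neighborhood which is a quotient by $\mu_2$. Henselizing, we obtain $\cY=[\Spec R/\mu_2]$ with $R$ regular local, and $\iota$ induces an involution of $\cY$ over $\mathcal P$. By Step 3 the family $(C_m)$ embeds in the fixed locus of $\mu_2$. So there are $\zeta_1,\zeta_2\in R^{\mu_2}$ restricting to $m_1,m_2$ on it.

Consider an arc through the closed point contained in $H$ or in $B$. The hyperelliptic or bielliptic involution extends to the stable limit. It is non-trivial on the genus two component, since its invariants in $H^1(\mathbb Q_\ell)$ have dimension at most two. So it specializes to $\iota$, and $\iota$ fixes every branch of $H$ and $B$ in $\cY$. If $h\in R$ is the pull-back of an equation of $H$, we get
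$$\iota\zeta_j-\zeta_j=hf_j,$$
where $f_j$ lies in the ideal of $B$ at the generic point of each branch.

Now pull $\zeta_j$ back to the family of Step 3. Replacing $\gamma$ with $\gamma+s$ gives an isomorphic family, so it changes the map to $\cY$ at most by $\iota$. Thus $\zeta_j$ is a regular function of $(s,m)$. It is separable over $K(\rho,m)$, because $\cY$ is \'etale over $\mathcal P$. So it is a regular function of $(\rho,m)$, congruent to $m_j$ modulo $\rho$. Hence the frames $d\zeta_1,d\zeta_2$ and $dm_1,dm_2$ of $M^\vee$ differ by a matrix which is regular and invertible at $\rho=0$, and we may use the first.

\emph{Step 5: vanishing at $\rho=0$.} A general cuspidal curve, with normalization $(C',q)$, has trivial automorphism group scheme, since its vector fields lie in $H^0(T_{C'}(2q))=0$. So the local ring $O$ of $\mathcal P$ at the generic cuspidal curve is regular of dimension two, and $X_O\to\Spec O$ is proper and birational with $X_O$ normal. By \cite[Proposition 1.2]{Lip}, $H^1(X_O,\cO)=0$. Thus the contraction of $\xi$ with $df$ vanishes for all $f\in O$, and $\xi$ has no residue along the cuspidal locus.

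Since $\cT\subset T(H)$, the contraction of $\xi$ with $h\,d\zeta_j$ therefore defines an element $r_j\in H^2_B(R)$. Let $i+i'=k$. The element $f_1^if_2^{i'}r_j$ is killed by $f_1$ and $f_2$. At the generic point of our branch the conormal frame corresponding to $d\zeta_1,d\zeta_2$ is $hf_1,hf_2$. So there the element equals
$$\frac{\kappa'\,h^{-k-1}}{f_1f_2},$$
where $\kappa'$ is a coefficient of the leading term, and all the coefficients arise in this way. If $f_1,f_2$ are coprime, an element of $H^2_B(R)$ killed by them comes from $\Ext^2(R/(f_1,f_2),R)$, so it has the form $\phi/(f_1f_2)$ with $\phi\in R$. If they have greatest common divisor $d$, we apply this to $f_1/d$, $f_2/d$ and $d$ times the element, with the same conclusion. Hence $\kappa'=h^{k+1}\phi$ on our branch. So $\kappa'$ is regular and vanishes at $\rho=0$, and the same holds for $\kappa$.
\end{proof}

\begin{Theorem}\label{rig3}
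The coarse moduli space $\M_3$ is rigid over any field.
\end{Theorem}
\begin{proof}
By Lemmas \ref{onlyB}, \ref{barth} and \ref{two} the class of $\xi$ in $H^1(\cU',\cT)$ extends to $\cU$, so it is zero by Lemma \ref{vanT}. Pull-back from the coarse space is injective on $H^1$, by the Leray spectral sequence. Thus $\xi$ vanishes on the coarse space of $\cU'$, hence on $X\setminus D$. We conclude by Proposition \ref{pole}.
\end{proof}

\section{Deformations of the five exceptional spaces}\label{sexc}

Until the last proof we assume $p=0$. Set $\mathcal T^1=\Exts^1(\Omega_X,\cO_X)$. We compute the terms of
\begin{equation}\label{ltg}
0\to H^1(X,T_X)\to T^1(X)\to H^0(X,\cT^1)\to H^2(X,T_X).
\end{equation}

\subsection{Preliminaries}
Both $\cO_X$ and $T_X$ are maximal Cohen-Macaulay. Applying (\ref{ltg}) to open subsets of affine charts, we see that $\cT^1$ has no sections supported in codimension three, and that its sections extend across closed subsets of codimension four.

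Locally $X=V/G$, where $G$ contains no reflections. Normal bundles of singular loci are taken in these charts, that is on the canonical stack. Suppose that the fixed spaces of codimension two all coincide, with pointwise stabilizer $G'$. Then $V/G'\to V/G$ is \'etale outside codimension three, so $T^1(V/G)=T^1(V/G')^G$. By \cite[Theorem 5.9, Proposition 5.11]{FM}, at such points the sections of $\cT^1$ are those of
\begin{equation}\label{local}
(\det N)^2\ \text{ for transversal type }\tfrac12(1,1),\qquad N\otimes\det N\ \text{ for transversal type }\tfrac13(1,1).
\end{equation}
In normal coordinates $u,v$ the residues of the generators are $(u\partial_u-v\partial_v)/u^2v^2$ in the first case, and $\partial_u/uv$, $\partial_v/uv$ in the second.

Let $(g,n)$ be $(1,3)$, $(2,1)$ or $(2,2)$. The divisors fixed by reflections are $\Delta_1$ and, for $(2,1)$, also $A'$. The reflections at a point commute, so as in \cite[Lemma 5.4]{Hac} the quotient $T_X/\eps_*T_\cX$ is the sum of the direct images of the squares of the normal bundles of these divisors. The summand of $\Delta_1$ has no cohomology, since $\cO(-2)$ has none on $\MM_{1,1}=\PP(4,6)$.

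The same is true for $A'$. Indeed the anti-invariant part of $\Omega_\cX(\log\cB)|_{A'}$ is $\psi$. The conormal bundle maps to it, with a simple zero where the involution exchanges two nodes. So $N_{A'}^2$ corresponds to the line bundle $\psi_1^{-1}(2\sum_jD_{1j})$ on the finite cover $\M_{0,6}$, where $D_{1j}$ is the divisor on which the points $1$ and $j$ collide. In Kapranov's blow-up $\M_{0,6}\to\PP^3$, $\psi_1$ is the hyperplane class and the $D_{1j}$ are the exceptional divisors over points. As $\cO_{\PP^3}(-1)$, $\cO_{\PP^2}(-1)$ and $\cO_{\PP^2}(-2)$ are acyclic, so is our bundle.

Hence $H^i(X,T_X)=H^i(\cX,T_\cX)$. By \cite[Proposition 4.1]{Hac},
\begin{equation}\label{hack}
H^i(X,T_X)=0\quad\text{for }i<\dim X-1.
\end{equation}

The codimension two singular loci inside $\Delta_1$ are $Z_4$ and $Z_6$, where the tail has four or six automorphisms. Their normal bundles are extensions of $\psi^{-2}$ by $\cO$ on $\MM_{g-1,n+1}$. They are covered by complete curves of positive $\psi$-degree meeting no other singular component of codimension two. So by (\ref{local}) every section of $\cT^1$ vanishes generically along $Z_4$ and $Z_6$. The other components are given by Proposition \ref{class}.

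Recall that the equation $y^2=x^3+a_2x^2+a_4x+a_3^2$, with second point $(0,a_3)$, defines a morphism $\MM_{1,2}\to\PP(2,3,4)$ to the weighted projective stack, see \cite{In}. It pulls $\cO(1)$ back to $\psi$, and contracts only $\Delta_1$, to a point where $a_3\neq0$. Thus $A=\{a_3=0\}=\PP(2,4)$, with normal bundle $\cO(3)$.

\subsection{The space $\M_{1,3}$}
We first record a local computation. Let two points $(x_i,y_i)$ move on $y^2=x^2-d$. Where they collide at the node, the moduli stack has the chart $y_1-y_2=\mu(x_1-x_2)$, with coordinates $x_1-x_2$, $y_1+y_2$, $\mu$. The involution $y\mapsto-y$ changes the sign of the last two. So, on its fixed locus,
\begin{equation}\label{collide}
dy_1\wedge dy_2\ \text{ has a simple zero along }x_1=x_2\text{ as a section of }\det N^\vee.
\end{equation}

\begin{Proposition}\label{p13}
We have $H^1(T_{\M_{1,3}})=0$ and $\dim T^1(\M_{1,3})=11$.
\end{Proposition}
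\begin{proof}
The curves $H,Y_1,Y_2,Y_3,Z_4,Z_6$ are disjoint. On $Y_i=A$ we have $(\det N)^2=\cO(3-1)^2=\cO(4)$, which has two sections.

The curve $H=\PP(2,2)$ parametrizes $y^2=\prod(x-e_i)$, with $\sum e_i=0$ and marked points $(e_i,0)$. Away from the three cusps $e_i=e_j$, its normal bundle is the quotient of $\cO(3)^{\oplus3}$, the motions of the three values of $y$, by the translations $\cO(-1)$. By (\ref{collide}), $\det N=\cO(10-3\cdot2)=\cO(4)$. The sections of its square are the quartic forms in the $e_i$. Therefore $h^0(\cT^1)=3\cdot2+5=11$.

We use the action of $S_3$ to show that the last map in (\ref{ltg}) is zero. The quartic forms do not contain the sign representation. Neither do the sections on the $Y_i$, since the transposition fixing $i$ acts trivially on $Y_i$ and on $(\det N)^2$.

On the other hand $H^2(\Theta_{1,3})=0$ by \cite[Proposition 3.3]{Hac}, so $H^2(T_X)\subset H^2(\cB^\nu,\mathcal N)$. The separating divisors do not contribute, since their cohomology reduces to that of $\cO(-1)$ and $\cO(-2)$ on $\PP(4,6)$. The contribution of the remaining divisor embeds in the dual of $H^0(\M_{0,5},\omega\otimes\psi_4\otimes\psi_5)$. Placing the last two points at $0$ and $\infty$ presents $\M_{0,5}$ as the blow-up of the toric del Pezzo surface of degree six at the identity, and $\psi_4\otimes\psi_5$ is the pull-back of the anticanonical bundle. So this space is a line. Evaluating at the identity, we see that $S_3$ acts on it by the sign. Hence the map is zero, and we conclude by (\ref{hack}).
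\end{proof}

\subsection{The space $\M_2$}
By Igusa's results \cite{Ig}, the quotient of the space of binary sextics is $\PP(1,2,3,5)$, with suitable coordinates $x_0,x_1,x_2,x_3$, and the Satake compactification is $\PP(2,3,5,6)$, with coordinates $x_1,x_2,x_3,x_0x_3$. The morphism from $\M_2$ to the graph of this monomial map is finite and birational, see also \cite{Has}. So $\M_2$ is toric. Since it is $\mathbb Q$-factorial of Picard number two, it is the weighted blow-up of $\PP(1,2,3,5)$ at $[1:0:0:0]$ with weights $(2,3,6)$. Its Cox coordinates have degrees
$$x_0:(1,1),\quad x_1:(2,0),\quad x_2:(3,0),\quad x_3:(5,-1),\quad w:(0,1),$$
and the irrelevant locus is $\{x_0=w=0\}\cup\{x_1=x_2=x_3=0\}$.

\begin{Proposition}\label{p20}
We have $H^1(T_{\M_2})=0$ and $\dim T^1(\M_2)=3$.
\end{Proposition}
\begin{proof}
The group $H^1(\cO(a,b))$ is spanned by the monomials with negative exponents exactly in $x_0,w$, so it vanishes if $b>-2$. Similarly $H^2(\cO(a,b))=0$ if $a-b>-11$. The Euler sequence gives $H^1(T_X)=H^2(T_X)=0$.

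There are two singular curves. The curve $\{w=x_2=0\}=\PP(2,6)$ has type $\frac12(1,1)$ and $(\det N)^2=\cO(4)$, with one section. The curve $\{w=x_1=0\}=\PP(3,6)$ has type $\frac13(1,1)$ and $N\otimes\det N=\cO\oplus\cO(3)$, with two sections. Near their common point, a section of $\cT^1$ on the punctured neighborhood has residues
$$\phi(x_1)\,\frac{w\partial_w-x_2\partial_{x_2}}{w^2x_2^2}\qquad\text{and}\qquad\frac{\phi'(x_2)\partial_w+\phi''(x_2)\partial_{x_1}}{wx_1}.$$
It comes from a deformation if and only if the images of these two elements in the local cohomology group $H^3_0(T)$ of the chart cancel. Looking in turn at the coefficients of $\partial_{x_2}$, $\partial_{x_1}$ and $\partial_w$, this means that $\phi$, $\phi''$ and $\phi'$ have no poles. So $h^0(\cT^1)=3$.
\end{proof}

\begin{Remark}
Being toric, $\M_2$ has a three-dimensional torus of automorphisms. Thus the assertion in \cite[Theorem 1]{FM} that $\Aut(\M_g)$ is trivial does not hold for $g=2$.
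\end{Remark}

\subsection{The space $\M_{2,1}$}

\begin{Proposition}\label{p21}
We have $H^1(T_{\M_{2,1}})=0$ and $\dim T^1(\M_{2,1})=1$.
\end{Proposition}
\begin{proof}
By (\ref{hack}) we must compute $H^0(\cT^1)$. Besides $Z_4$ and $Z_6$ the only singular surface is $B$. It meets them, and itself, in finitely many points. So we need the sections of $(\det N)^2$ on $B$.

The curves $y^2=x^6+a_2x^4+\dots+a_6$ without triple roots, marked at infinity, form an open substack of both $\cX$ and $\PP(2,3,4,5,6)$. In it $B=\{a_3=a_5=0\}$. Write the roots as $\pm x_i+\epsilon_i$, $i=1,2,3$, and set
$$e_i=x_i^2,\qquad\mathfrak d=\prod_{i<j}(e_i-e_j)^2,\qquad\Lambda=d(\epsilon_1-\epsilon_3)\wedge d(\epsilon_2-\epsilon_3).$$
By the Vandermonde formula, $(da_3\wedge da_5)^2$ is a constant multiple of $\mathfrak d\Lambda^2$ along $B$. So the sections on this chart are $\Pi\,\mathfrak d^{-1}\Lambda^{-2}$, with $\Pi$ a symmetric form of degree eight in the $e_i$. Two divisors of $B$ lie outside the chart.

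The first lies over $e_1=e_2=e_3$ and parametrizes two isomorphic elliptic tails. The sizes and the shapes of the two clusters of three roots are coordinates on the canonical stack, and the differences of the two sizes and of the two shapes are normal to $B$. So $\det N^\vee$ is generated by $\Lambda/\tau$, where $\tau=x_1-x_3$. Regularity means that $\Pi$ vanishes to order $6+2=8$ along $e_1=e_2=e_3$. Then $\Pi$ is invariant under translations, that is
$$\Pi=\alpha(c_1\alpha^3+c_2\mathfrak d),\qquad\alpha=\sum_{i<j}(e_i-e_j)^2.$$

The second lies over $e_1=e_2=0$ and parametrizes an elliptic curve joined at two nodes to a marked rational curve. Both smoothing parameters have the order of $t=x_1$. Their ratio records the position of the marked point, and is measured by $\epsilon_1-\epsilon_3$. The direction normal to $A$ for the elliptic component is measured by $(\epsilon_1-\epsilon_2)/t$. So $N^\vee$ is generated by $t\,d(\epsilon_1-\epsilon_3)$ and $t^{-1}d(\epsilon_1-\epsilon_2)$, and $\Lambda$ generates $\det N^\vee$. Here $\mathfrak d$ vanishes and $\alpha$ does not, so regularity means $c_1=0$. Thus $H^0(\cT^1)$ is spanned by $\alpha\Lambda^{-2}$.
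\end{proof}

\subsection{The space $\M_{2,2}$}

\begin{Proposition}\label{p22}
We have $H^1(T_{\M_{2,2}})=0$ and $\dim T^1(\M_{2,2})=1$.
\end{Proposition}
\begin{proof}
Again we must compute $H^0(\cT^1)$. Its sections vanish along $W$ by Lemma \ref{hyp} and (\ref{weights}). There remain $H$, $Y_1$ and $Y_2$. The only codimension three locus in which singular components of codimension two meet is $A\times A$, which lies on these three.

Let $u,v'$ be the coordinates normal to the two copies of $A$ and $t$ the smoothing parameter. At a general point of $A\times A$ the group $(\mathbb Z/2)^2$ changes an even number of signs of $u,v',t$. The transversal singularity is $UVT=(uv't)^2$, with $U=u^2$, $V=v'^2$, $T=t^2$, and its $T^1$ is $K[U,V,T]/(UV,VT,TU)$. An element $\phi$ gives on the $T$-axis the section $\phi\,t^{-2}(\partial_u\wedge\partial_{v'})^2$, and similarly on the other axes. So a section of $\cT^1$ is a triple of sections of $(\det N)^2$ on $H,Y_1,Y_2$, with at most double poles along $A\times A$ and with the same coefficient of the double pole.

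An open part of $\cX$ is the quotient by $\Gm^2$ of the space of nodal curves
$$y^2=f(x)=u^2x^6+b_0x^5+b_1x^4+b_2x^3+b_3x^2+b_4x+v^2,$$
with marked points $(\infty,u)$ and $(0,v)$. Here $H=\{u=v=0\}$. The invariant sections are $q\,(\partial_u\wedge\partial_v)^2$ with $q\in\langle b_0b_4,b_1b_3,b_2^2\rangle$. Near $A\times A$ we have $b_2=1$, $b_3=t^2b_3'$, $b_4=t^4b_4'$ and $v=t^3v'$. So the three monomials give poles of order $2$, $4$ and $6$, and only $q=b_0b_4$ is allowed.

This section is regular along the other two divisors of $H$ outside the chart. Where three unmarked roots collide, $du$ and $dv$ still generate $N^\vee$. Where the marked points collide we use a coordinate in which they lie over $x_1,x_2$. The section is then, up to sign, $f'(x_1)f'(x_2)(x_1-x_2)^2(\partial_{y_1}\wedge\partial_{y_2})^2$, which is regular by (\ref{collide}).

The coefficient of its double pole is $b_0b_4'$, that is $a_4\boxtimes a_4$ on $A\times A$. On $Y_i=A\times\MM_{1,2}$ we have $(\det N)^2=\cO(4)\boxtimes\psi^{-2}$. The section $a_4\boxtimes(a_4/a_3^2)$ has the required pole and no other. It is unique, because $\psi^{-2}(A)=\psi$ has no sections. Hence $h^0(\cT^1)=1$.
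\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
In characteristic zero we combine \cite[Theorem 4.8]{FM} with Propositions \ref{p13}, \ref{p20}, \ref{p21} and \ref{p22}. If $p\geq7$, stable pointed curves of genus at most two have no automorphism of order $p$. So the coarse space $X_R$ over $R=\mathbb Z_{(p)}$ is flat and projective, and its formation commutes with base change. The finitely generated $R$-module $\Ext^1(L_{X_R/R},\cO)$ has positive rank. Its reduction modulo $p$ injects in $\Ext^1(L_{X_R/R},\cO/p)=T^1(X_{\mathbb F_p})$, which is therefore non-zero. The last assertion follows from Theorem \ref{main1}.
\end{proof}

\end{document}
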